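# Divergent Lyapunov Exponents in Non-deterministic Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dixon proposed that weak noise acting at a non-Lipschitz point of a flow produces a new kind of chaos, and gave a planar neutron star model as the physical example. The noiseless model has since been proved not to be chaotic. We prove that the noisy model has a positive Lyapunov exponent in two regimes, and we find its exact order as the noise amplitude $\sigma$ tends to zero. For noise along the symmetry axis the order is $\log^2(1/\sigma)$, for all damping parameters $0<a,b<1$. For isotropic noise and $b$ close to $1$ it is $\sigma^{-2(1-b)/b}$. In both cases the exponent diverges as the noise is removed, which is impossible for a Lipschitz drift.

## Introduction

The usual evidence for chaos is a positive Lyapunov exponent. For a Lipschitz vector field with additive noise, this exponent is at most the Lipschitz constant, whatever the noise amplitude. A singular point removes that bound.

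Dixon [1] considered flows in which a continuum of loops passes through one singular point. He argued that noise makes the succession of loops unpredictable, and called the result *non-deterministic chaos*. His physical example was the neutron star model of Cummings, Dixon and Kaus [2]. A positive exponent had been seen numerically [3], but it was regarded in [1] as having no meaning. Later work showed that the noiseless model has two sectors of homoclinic loops and no chaos [4–6].

We show that with noise the exponent is well defined, positive and unbounded as the noise vanishes, and we give matching upper and lower bounds. The first of our two theorems includes the parameter values used in [1].

## The Scale-Free Loop Flow

The flow near the singular point can be solved exactly. Write $X=(x,z)=(r\sin\theta,r\cos\theta)$, fix $0<b<1$, and set
$$
V_0=\Big(\frac{xz}{r^2},\ b-\frac{x^2}{r^2}\Big),\qquad \alpha=\frac{1-b}{b}.
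$$
Then
$$
V_0\cdot\nabla r=b\cos\theta,\qquad V_0\cdot\nabla\cos\theta=-\frac{(1-b)\sin^2\theta}{r},\qquad \operatorname{div}V_0=\frac z{r^2}. \tag{1}
$$
The *label*
$$
y=\log|x|-b^{-1}\log r=\log|\sin\theta|-\alpha\log r
$$
is conserved. Its level curves are loops that leave the origin along the positive $z$-axis and return along the negative one.

For $x,z>0$ put $u=x/z$, so that $V_0\cdot\nabla u=(1-b)u/z>0$. The time since leaving the origin is
$$
\tau=zT(u),\qquad T(u)=\frac{1+u^2}{b}\int_0^1\frac{dt}{\sqrt{1+(1-t^{2\alpha})u^2}}. \tag{2}
$$
This follows by integrating $dr/(b\cos\theta)$ at fixed $y$, and it gives $V_0\cdot\nabla\tau=1$. The function $T\ge1$ is smooth and even, with
$$
T''(0)/T(0)=1+(1+2\alpha)^{-1}\in[1,2]. \tag{3}
$$
This nonzero curvature is the shear that will produce chaos.

## The Neutron Star Model with Noise

In the notation of [1], put $a=\epsilon/\lambda$ and $b=\bar\epsilon/\lambda$, and scale time so that $\lambda=1$. With independent Brownian motions $W_1,W_2$, the noisy model is
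$$
\begin{aligned}
dx&=\Big(\frac{xz}{r^2}-ax\Big)dt+\kappa\sigma\,dW_1,\\
dz&=\Big(\frac{z^2}{r^2}-bz+b-1\Big)dt+\sigma\,dW_2 .
\end{aligned} \tag{4}
$$
For *axial* noise, $\kappa=0$ and the state space is $\mathcal O=\{x>0\}$. For *isotropic* noise, $\kappa=1$ and $\mathcal O=\mathbb R^2\setminus\{0\}$.

Let $\lambda_1\ge\lambda_2$ be the Lyapunov exponents of the linearization along a stationary solution. They describe infinitesimally close trajectories driven by the same noise.

**Theorem 1.** *Let $\kappa=0$ and $0<a,b<1$. For small $\sigma>0$, eq. (4) has a unique stationary law on $\mathcal O$, the exponents exist, and*
$$
c\log^2(1/\sigma)\le\lambda_1\le C\log^2(1/\sigma),\qquad \lambda_1+\lambda_2=-b .
$$

**Theorem 2.** *There is an absolute constant $b_0\in[\frac12,1)$ with the following property. Let $\kappa=1$, $0<a<1$ and $b_0<b<1$. For small $\sigma>0$, eq. (4) has a unique stationary law, the exponents exist, and*
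$$
c\,\sigma^{-2(1-b)/b}\le\lambda_1\le C\,\sigma^{-2(1-b)/b}.
$$

Here and below, $c,C>0$ do not depend on $\sigma$. They may depend on $a,b$ unless we say otherwise.

For the proofs, measure length and time in units of $\varepsilon=\sigma^2$. The generator becomes
$$
L=V\cdot\nabla+\tfrac12(E_1^2+E_2^2),\qquad V=V_0+\varepsilon V_1,
$$
with $V_1=-(ax,bz)$, $E_1=\kappa\partial_x$ and $E_2=\partial_z$. The label now drifts slowly:
$$
V\cdot\nabla y=\varepsilon\beta,\qquad \beta=a\alpha\sin^2\theta+(1-a)\cos^2\theta\ge c. \tag{5}
$$
With $s=\sqrt{1+r^2}$ we also have
$$
Ls^2\le-c\varepsilon s^2+C/\varepsilon. \tag{6}
$$

Let $\mu$ be the stationary law and $\langle\cdot\rangle$ the mean under $\mu$. We use two standard consequences of Itô's formula (see [7]).

* If $F$ and $(E_iF)^2$ are integrable, and $LF$ is bounded below by an integrable function, then $LF$ is integrable and $\langle LF\rangle=0$. We call this *testing with $F$*.
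* If $F,f,g\ge0$ and $LF\le g-f$, then $\langle f\rangle\le\langle g\rangle$.

Since $z_t$ has quadratic variation $t$, the Itô–Tanaka formula allows $F$ to contain a factor $k(z)$ with $k'$ only absolutely continuous.

We have $\|DV\|\le C/r+\varepsilon$. If $\langle1/r\rangle<\infty$, the multiplicative ergodic theorem [8] therefore gives almost surely constant exponents. The rescaled quantities $\Lambda_1=\varepsilon\lambda_1$ and $\Lambda_\Sigma=\varepsilon(\lambda_1+\lambda_2)$ satisfy
$$
\Lambda_1\le C\langle 1/r\rangle+\varepsilon,\qquad \Lambda_\Sigma=\langle z/r^2\rangle-\varepsilon(a+b). \tag{7}
$$

Throughout, $\phi$ is a fixed smooth even cutoff. It equals $1$ on $[0,1]$, is nonincreasing on $[1,2]$, and vanishes beyond $2$.

## Shear and Sensitivity

This section bounds $\Lambda_1$ from below in terms of $\mu$ alone. We assume that the process stays in $\mathcal O$, that $\mu$ is its unique stationary law, and that $\langle1/r\rangle<\infty$. When $\kappa=1$ we also assume that the density $\rho$ of $\mu$ is bounded near $0$. These facts are checked in the next two sections.

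Let $\Theta\in\mathbb{RP}^1$ be the direction of a tangent vector $v$. The pair $(X,\Theta)$ has generator
$$
\mathcal L=\mathcal V_0+\varepsilon\mathcal V_1+\tfrac12(E_1^2+E_2^2),\qquad \mathcal V_i=V_i\cdot\nabla_X+(DV_i\,v)\cdot\nabla_v .
$$
The next lemma is a form of the Fisher information identity of Bedrossian, Blumenthal and Punshon-Smith [9]. We include a proof because our drift is singular.

**Lemma.** *The pair $(X,\Theta)$ has a stationary law $\nu$, with marginal $\mu$, such that*
$$
4(\Lambda_1-\Lambda_\Sigma)\ge\int(2\partial_z\psi-\psi^2)\,d\nu\quad\text{for all }\psi\in C_c^\infty(\mathcal O\times\mathbb{RP}^1). \tag{8}
$$
*If $\kappa=1$, then also $\int|\nabla\rho|^2/\rho=-2\Lambda_\Sigma$.*

*Proof.*

**1.** Write $\frac d{dt}\log|v|=Q(X,\Theta)$ and $\dot\Theta=R(X,\Theta)$. Then $\partial_\Theta R=\operatorname{div}V-2Q$. So the drift $Z=(V,R)$ has divergence $2\operatorname{div}V-2Q=O(1+1/r)$.

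Add an independent noise of size $\delta$ to $\Theta$. This leaves $X$ unchanged. Since the fibre is compact, there is a stationary law $\nu_\delta$ with marginal $\mu$.

By Hörmander's theorem [10], $\nu_\delta$ has a smooth density $f$ provided the noise fields and their iterated brackets with $Z$ span every tangent space. For $\kappa=1$ this is immediate. For $\kappa=0$ it holds because $z\mapsto xz/r^2$ is analytic and nonconstant.

**2.** Take $B_n$ with $B_n(0)=B_n'(0)=0$, such that $tB_n''(t)\ge0$ is smooth, is compactly supported in $(0,\infty)$, and increases to $1$ with $n$. For $\chi\in C_c^\infty(\mathcal O)$, the stationary equation gives
$$
\int B_n(f)\,L\chi=\frac12\int\chi B_n''(f)\sum_i(E_if)^2+\int\chi\,\big(fB_n'(f)-B_n(f)\big)\operatorname{div}Z .
$$
Use $\chi=\phi(k^{-1}\log x)\phi(z/k)$ if $\kappa=0$, and $\chi=\phi(k^{-1}\log r)$ if $\kappa=1$. In both cases $\langle|L\chi|\rangle=O(1/k)$.

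We have $0\le B_n(f)\le C_nf$ and $0\le fB_n'(f)-B_n(f)\uparrow f$. Letting $k\to\infty$ and then $n\to\infty$ gives
$$
\sum_i\int\frac{(E_if)^2}{f}=4\int Q\,d\nu_\delta-4\Lambda_\Sigma .
$$
Integration by parts shows that the left side is at least $\int(2\partial_z\psi-\psi^2)\,d\nu_\delta$. The same calculation without $\Theta$ gives the identity for $\rho$.

**3.** Let $\nu$ be a weak limit point of $\nu_\delta$ as $\delta\to0$. For each path of $X$, Gronwall's inequality shows that the perturbed direction converges to the true one, uniformly in its initial value. As the marginal is fixed, $\nu$ is stationary and $\int Q\,d\nu_\delta\to\int Q\,d\nu$ along the subsequence. The last integral is the mean growth rate of a tangent vector, so it is at most $\Lambda_1$. ∎

Given $u_0>0$ and $\omega\in C_c^\infty(\mathbb R;[0,1])$, define
$$
\chi=\big[\omega(y)\,\phi(2u/u_0)\,(1-\phi(z))\big]^8 \tag{9}
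$$
for $x,z>0$, and $\chi=0$ elsewhere. This function selects the outgoing parts of a family of loops.

**Proposition.** *For each $b_*>0$ there is $u_0\in(0,1)$ with the following property. Let $b_*\le b<1$ and $0<a<1$. Suppose that $|\omega'|,|\omega''|\le K$, and that $\kappa\le Ku$ and $\varepsilon z^2\le1$ on the support of $\chi$. Then*
$$
\Lambda_1\ge\Lambda_\Sigma+c\,\langle\chi/z\rangle-C\langle s^{-3}\rangle, \tag{10}
$$
*where $c,C$ depend only on $b_*$ and $K$.*

The proof shows that $\Theta$ is often in one of two thin layers, and that these layers move when $z$ changes. This makes the right side of (8) large.

*Proof.* We work on the support of $\chi$. Call a function *regular* if it and its derivatives of each order under $x\partial_x$ and $z\partial_z$ are bounded in terms of $b_*$ and $K$. Put $U=e^y\tau^\alpha$. Then $\kappa/u$, $(\tau/z)^{\pm1}$ and $(U/u)^{\pm1}$ are regular. Let $e_{ik}$ denote the matrix units.

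**1. Adapted components.** Put $n=(n_1,n_2)=(dy(v),\,d\tau(v)/\tau)$. The quantities $n_1$ and $\tau n_2$ are annihilated by $\mathcal V_0$. With $\hat v=(v_x/x,v_z/z)$ we have $n=P(u)\hat v$, where
$$
P=\begin{pmatrix}1-\dfrac{u^2}{b(1+u^2)}&-\dfrac1{b(1+u^2)}\\[2mm] uT'/T&1-uT'/T\end{pmatrix}.
$$
For small $u_0$ this matrix is uniformly invertible. At fixed $v$,
$$
z\partial_zn=Bn,\qquad x\partial_xn=-(I+B)n,\qquad B=-(uP'+Pe_{22})P^{-1}.
$$
Since $\mathcal V_1\hat v=0$, we also have $\mathcal V_1n=(b-a)uP'P^{-1}n$. All these matrices are smooth and even in $u$, with $(2,1)$ entry $O(u^2)$. Expansion at $u=0$ gives
$$
B_{12}=b^{-1}+O(u^2),\qquad B_{21}=-\frac{T''(0)}{T(0)}u^2+O(u^4). \tag{11}
$$

**2. The layers.** Define the vectors
$$
A_1=(n_1,\ \tau^{-1/2}n_2),\qquad A_2=(n_2,\ U^2\tau^{-1/2}n_1),
$$
$$
A_3=\big(n_2,\ (U^4+\tau^{-1})^{1/2}\tau^{-1/2}n_1\big).
$$
By step 1, each $D\in\{E_1,E_2,z^{-1}\mathcal V_1\}$ satisfies
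$$
DA_i=\big(z^{-1/2}c_i\,e_{12}+z^{-1}R_i\big)A_i , \tag{12}
$$
with regular scalars $c_i$ and regular matrices $R_i$. For $D=\partial_z$ and small $u_0$, (3) and (11) give $c_1\ge c$ and $c_2\le-c$.

For $i=1,2$, let $p_i$ be the first component of $A_i$ divided by the second. Put $q_i=(1+p_i^2)^{-1}$ and $q=q_1+q_2$. The layers are the sets where $p_1$ or $p_2$ is bounded.

We have $e_{12}^2=0$, $c_3e_{12}A_3=c_2e_{12}A_2$ and $|A_3|\ge|A_2|$. Hence, for $i=1,2,3$ and $k=1,2$,
$$
|E_kA_i|\le C\big(\sqrt{q/z}+1/z\big)|A_i|,\qquad |E_k^2A_i|\le Cz^{-3/2}|A_i|. \tag{13}
$$

**3. The layers carry mass.** Let
$$
G=\log\frac{\tau|A_3|^2}{|A_1|^2}=\log\frac{(\tau n_2)^2+(1+U^4\tau)\,n_1^2}{\tau^{-2}(\tau n_2)^2+\tau n_1^2}.
$$
Since $U^4\tau=e^{4y}\tau^{1+4\alpha}$, differentiation gives
$$
\tau\,\mathcal V_0G\le-1+3q_1+(1+4\alpha)q_2 .
$$
Together with (12), (13) and $\varepsilon\le z^{-2}$, this yields
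$$
|E_kG|\le Cz^{-1/2},\qquad \mathcal LG\le-c/z+Cq/z+Cz^{-3/2}.
$$

The number $e^G$ lies between $\tau^2$ and $U^4+\tau^{-1}$. Thus $|G|\le C(1+\log z)$, and there is a constant $C_0$ such that $G+C_0\ge0$ wherever $u\ge u_0/2$.

Now $V_0$ conserves $y$ and increases $u$. So $L\chi$ is the sum of a nonpositive term supported in $u\ge u_0/2$ and a term $O(\chi^{3/4}z^{-2})$. Also $E_k\chi=O(\chi^{3/4}/z)$. The identity $\int\mathcal L[\chi(G+C_0)]\,d\nu=0$ therefore gives
$$
\int\frac{\chi q}{z}\,d\nu\ge c\langle\chi/z\rangle-C\langle\chi^{3/4}z^{-3/2}\rangle. \tag{14}
$$

**4. The layers carry information.** Let $\eta(p)=\phi(\delta p)\arctan p$. Then $|\eta|\le2$ and $\eta'\ge(1+p^2)^{-1}-C\delta$. The function
$$
\psi=\chi z^{-1/2}\,[\eta(p_1)-\eta(p_2)]
$$
is smooth and compactly supported, and $\psi^2\le C\chi/z$. By (12),
$$
\partial_zp_i=c_iz^{-1/2}+O\big((1+p_i^2)/z\big).
$$
The signs of $c_1$ and $c_2$ then give
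$$
\partial_z\psi\ge(cq-C\delta)\chi/z-C_\delta\,\chi^{3/4}z^{-3/2}.
$$
Fix $\delta$ small and use (14). Applying (8) to a small fixed multiple of $\psi$, we obtain
$$
\Lambda_1-\Lambda_\Sigma\ge c\langle\chi/z\rangle-C\langle\chi^{3/4}z^{-3/2}\rangle .
$$
Finally, $\chi^{3/4}z^{-3/2}=(\chi/z)^{3/4}(z^{-3})^{1/4}$, and $z\asymp s$ on the support of $\chi$. Young's inequality gives (10). ∎

## Axial Noise

We now prove Theorem 1. Put
$$
\ell=\log(1/\varepsilon),\qquad w(t)=|t|^{-1/2}(1+|t|)^{-1}.
$$
Note that $cs^{-3/2}\le w(r)\le w(z)$.

The guiding picture, which the proof does not rely on, is that the label performs a random walk with one step per passage of the origin. There are about $\ell$ passages per unit of original time, and a typical one adds about $\ell$ to $\log|v|$.

**1. A corrected label.** Let $\xi$ be an exponential variable of rate $2b$. Put $r_\xi^2=x^2+(z-\xi)^2$ and $h=b^{-1}\mathbb E\log r_\xi$. Then
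$$
\tfrac12h_z+bh=\log r,\qquad\text{so}\qquad \tfrac12h_{zz}+bh_z=z/r^2 .
$$
For $r\le2$, both $h$ and $xh_x$ are bounded, and $h_z=2\log r+O(1)$. For $r\ge2$, expand in $\xi/r$ on $\{\xi\le r/2\}$; the remaining contribution is exponentially small. This gives
$$
bh=\log r+O(1/r),\qquad h_z=\frac z{br^2}+O(r^{-2}),\qquad xh_x=\frac{\sin^2\theta}b+O(1/r).
$$

Define $j=h-\log x+\text{const}$, with the constant chosen so that
$$
1\le j-\log(s/x)-\alpha\log s\le C. \tag{15}
$$
Thus $j=-y+O(1)$ for $r\ge1$. Direct calculation gives $Lj=\mathcal E-\varepsilon\tilde\beta$, where
$$
\mathcal E=\frac{x}{br^2}\,\mathbb E\frac{x\xi}{r_\xi^2}\ge0,\qquad \tilde\beta=-a+axh_x+bzh_z=\beta+O(1/s). \tag{16}
$$

For $r\ge2$ the expectation in (16) is $O(1/r)$: split at $\xi=r/2$ and use $\int x\,r_\xi^{-2}d\xi\le\pi$. For $r\le2$ it is $O(r+r|\log r|)$, because $\xi\le r+r_\xi$. Put $\eta=\min(\frac14,\frac1{2\alpha})$. Using $x/r\le(x/r)^\eta$, we find
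$$
(1+\log s)h_z^2\le Cw(r),\qquad \mathcal E\le Ce^{-\eta j}w(r),\qquad |h_z|+\mathcal E\le Cj. \tag{17}
$$

**2. A function that counts passages.** Define $k(z)$ by $k(-\infty)=0$ and
$$
k'(z)=2\int_{-\infty}^z\exp\Big(-2\int_t^z\big(b-\mathbf 1_{[-1,1]}\big)\Big)\,w(t)\,dt .
$$
Then $0<k'\le C(1+|z|)^{-3/2}$ and $0\le k\le C$. Moreover,
$$
Lk=w(z)+\big(\mathbf 1_{|z|\le1}-\sin^2\theta-\varepsilon bz\big)k' .
$$
Let $\mathcal N=\{x\le c_*s\}$, with $c_*$ small. On $\mathcal N$ we have $s\asymp1+|z|$ and
$$
Lk\ge\tfrac12w(z)-C\varepsilon s^{-1/2}. \tag{18}
$$

**3. The stationary law.** Put $F=e^{\gamma j}(1-A\gamma k)$, with $A\gamma k\le\frac12$ and $0<\gamma\le\min(1,1/\alpha)$. On $\mathcal N$, (5) and (16)–(18) give
$$
\gamma^{-1}e^{-\gamma j}LF\le\big(C+CA\gamma-\tfrac12A\big)w(z)-c\varepsilon+C(1+A)\varepsilon s^{-1/2}.
$$
Choose $A$ large and then $\gamma$ small, so that the coefficient of $w$ is at most $-1$. The last term is absorbed by $-c\varepsilon$ for large $s$, and by $-w$ for bounded $s$ and small $\varepsilon$.

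Off $\mathcal N$, both $F$ and $LF$ are at most $Cs$. With (6), it follows that
$$
L(F+s^2)\le-c\varepsilon(F+s^2)+C/\varepsilon .
$$
The function $F+s^2$ has compact sublevel sets in $\mathcal O$. So the process stays in $\mathcal O$ and has a stationary law. This law satisfies
$$
\langle e^{\gamma j}\rangle\le C\varepsilon^{-2},\qquad\text{and hence}\qquad \langle j\rangle\le C\ell \tag{19}
$$
by Jensen's inequality. With (17), this supplies the integrability needed for the test functions below.

The bracket condition makes the process strong Feller. By the support theorem, every neighborhood of $(1,0)$ can be reached from every point. Indeed, $z$ can be steered freely, $x$ decreases when $z=-1$, and $x$ increases when $z=1$ and $x\le1$. Hence the stationary law is unique.

**4. The upper bound.** Test with $j^2$. Since $j\mathcal E\ge0$,
$$
\langle h_z^2\rangle\le2\varepsilon\langle j\tilde\beta\rangle\le C\varepsilon\ell .
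$$
Fix $K$. For large $K'$ we have $h_z\ge c$ on the box $\{x\le K+1,\ K'\le z\le K'+6\}$. From any point with $r\le K$, the process is in this box at time $1$ with probability at least $c$. This holds because $\dot x\le\frac12$ and $z$ is a Brownian motion with locally bounded drift. Stationarity gives
$$
\mu(r\le K)\le C_K\,\varepsilon\ell. \tag{20}
$$

For $0<\delta\le\frac12$, (1) gives, uniformly in $\delta$,
$$
L(zs^{-1-\delta})=-s^{-1-\delta}\big[(1-b)\sin^2\theta+\delta b\cos^2\theta\big]+O(s^{-2}+\varepsilon).
$$
Hence $\delta\langle s^{-1-\delta}\rangle\le C\langle s^{-2}\rangle+C\varepsilon$. Taking $\delta=\frac12$ and using (20) with $K$ large gives $\langle s^{-3/2}\rangle\le C\varepsilon\ell$. Taking $\delta=1/\ell$ and using $1/s\le e\,s^{-1-\delta}+\varepsilon$ then gives
$$
\langle1/s\rangle\le C\varepsilon\ell^2. \tag{21}
$$
Testing with $|z|^{3/2}\phi(r/2)$ gives $\langle|z|^{-1/2}\mathbf 1_{r\le2}\rangle\le C\mu(r\le4)$. Therefore
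$$
\langle w(r)\rangle+\langle w(z)\mathbf 1_{\mathcal N}\rangle\le C\varepsilon\ell. \tag{22}
$$

It remains to bound the mean of $1/r$ near the origin. The function $F_0=z\operatorname{arsinh}(z/x)-r$ satisfies $\partial_z^2F_0=1/r$ and $x\partial_xF_0=-r$. For $r\le2$ it also satisfies $|F_0|+|\partial_zF_0|\le Cj$. Testing with $\phi(r)F_0$ gives
$$
\langle r^{-1}\mathbf 1_{r\le1}\rangle\le C\langle j\mathbf 1_{r\le2}\rangle\le C\varepsilon\ell^2 .
$$
For the last inequality, use (20) on $\{j\le6\ell/\gamma\}$ and (19) on its complement.

Thus $\langle1/r\rangle\le C\varepsilon\ell^2$. The exponents exist, and (7) gives $\lambda_1\le C\ell^2$. Testing with $\log x$ gives $\langle z/r^2\rangle=\varepsilon a$, so $\Lambda_\Sigma=-\varepsilon b$.

**5. Passages are frequent.** Let $J=\alpha\ell/8$. Put $\Omega=\Omega_0(j/J)$, where $\Omega_0$ is a fixed smooth probability density supported in $[1,2]$. Let $g$ vanish below $J$ and satisfy $g''(j)=\Omega/J$. Testing with $g(j)$ gives
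$$
\frac1{2J}\langle\Omega h_z^2\rangle=\varepsilon\langle g'\tilde\beta\rangle-\langle g'\mathcal E\rangle .
$$
By (17) and (22), $\langle g'\mathcal E\rangle\le Ce^{-\eta J}\varepsilon\ell=o(\varepsilon)$.

By (15), $j\le2J$ implies $s\le\varepsilon^{-1/4}$. So (21) gives $\mu(j\le2J)\to0$. Since $g'=1$ above $2J$, (5), (16) and (21) give $\langle g'\tilde\beta\rangle\ge c$. We conclude that
$$
\langle\Omega h_z^2\rangle\ge c\,\varepsilon\ell. \tag{23}
$$

**6. The lower bound.** In (9), take $\omega=1$ on $[-3J,-J/2]$, with support in $[-4J,0]$ and bounded derivatives. On the support of $\chi$ we have $r\le e^{4J/\alpha}=\varepsilon^{-1/2}$. So the Proposition applies with $b_*=b$.

Put $\zeta=j-\alpha\log s=\log(s/x)+O(1)$. Let $D(\zeta)$ be smooth and convex, zero for $\zeta\le\zeta_0$, and of slope $1$ for $\zeta\ge\zeta_0+1$. Choose $\zeta_0$ so large that the support of $\Omega D$ lies in $\mathcal N$, and that $\chi=1$ on the part of this support where $z\ge2$.

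On the support of $\Omega D$ we have $D\le2J$ and $\varepsilon\ell\le Cw(z)$. By (16) and (17), we also have there
$$
|L\Omega|\le Cw(z)/J,\qquad LD\ge-\alpha bD'z/s^2-Cw(z),
$$
$$
(J\partial_z\Omega)^2+k'^2+(\partial_zD)^2\le Cw(z).
$$
The product rule and (18) now give
$$
L(\Omega kD)\ge\tfrac12\Omega D\,w(z)-C\chi/z-Cw(z)\mathbf 1_{\mathcal N}.
$$

On the support of $\Omega$ we have $D\ge J-\alpha\log s-\zeta_0-1$. So (17) implies
$$
\Omega Dw(z)\ge c\,\Omega Dh_z^2\ge cJ\,\Omega h_z^2-Cw(r).
$$
Testing with $\Omega kD$ and using (22) and (23), we obtain
$$
\langle\chi/z\rangle\ge c\varepsilon\ell^2-C\varepsilon\ell .
$$
By (10) and (22), $\Lambda_1\ge-\varepsilon b+c\varepsilon\ell^2-C\varepsilon\ell$. Dividing by $\varepsilon$ proves Theorem 1. ∎

## Isotropic Noise

We now prove Theorem 2. Let $\frac12<b<1$, so that $0<\alpha<1$.

By Girsanov's theorem the path never hits the origin, and (6) gives a stationary law with $\langle s^2\rangle\le C\varepsilon^{-2}$. We use the following standard facts for a locally bounded drift [11]. The stationary law is unique and has a positive continuous density $\rho$. On any disc, $\sup\rho/\inf\rho$ is bounded in terms of the radius and a bound for the drift on the doubled disc (Harnack's inequality).

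The assumptions of the Lemma therefore hold. Put $m=\mu(r\le1)$. Then $\rho\asymp m$ on each fixed disc.

In steps 1 and 2, all constants are independent of $a$ and $b$. Only the required smallness of $\varepsilon$ depends on $b$.

**1. The losses are of order $m$.** Test with a smooth function equal to $\log r$ for $r\ge1$. There $L\log r=bz/r^2+O(\varepsilon)$, so (7) gives $|\Lambda_\Sigma|\le C(m+\varepsilon)$. By the Lemma,
$$
\int|\nabla\sqrt\rho|^2\le C(m+\varepsilon).
$$
Along each ray, for $\frac12\le r'\le1\le r$,
$$
\rho(r,\theta)\le2\rho(r',\theta)+2\log(2r)\int_0^\infty|\partial_t\sqrt{\rho(t,\theta)}|^2\,t\,dt .
$$
Integrating against $s^{-3}$ gives
$$
|\Lambda_\Sigma|+\langle s^{-3}\rangle\le C(m+\varepsilon). \tag{24}
$$

**2. The gain is at least of order $m/\alpha$.** Take $u_0$ from the Proposition with $b_*=\frac12$, and put $y_0=\log u_0-4$ and $\omega(y)=\phi(y-y_0)$. On the support of $\chi$ we have $u\ge e^{y_0-2}$ and $r^\alpha\le e^{2-y_0}$. So the Proposition applies for small $\varepsilon$, with an absolute $K$.

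Consider the part of the quadrant $x,z>0$ where $|y-y_0|\le1$ and $3\le r\le e^{1/\alpha}$. There $u_0e^{-5}\le\sin\theta\le u_0e^{-2}$, so $\chi=1$. On this set put
$$
f=1-(y-y_0)^2-Ar^{-1/2}.
$$
If $A$ is a large absolute constant and $\varepsilon\le e^{-2/\alpha}$, then wherever $f>0$,
$$
Lf=\tfrac12Ab\cos\theta\;r^{-3/2}+O(r^{-2})\ge r^{-3/2}.
$$
Hence $L(f_+^3)\ge3f_+^2r^{-3/2}$. Also $f\ge\frac14$ on the set $\{|y-y_0|\le\frac12,\ 4A^2\le r\le8A^2\}$, which has mass at least $cm$.

For $8A^2\le R\le\frac12e^{1/\alpha}$, test with $f_+^3\phi(r/R)$, extended by zero. This gives
$$
cm\le\big\langle(\chi/z)\mathbf 1_{R\le r\le2R}\big\rangle .
$$
Summing over dyadic $R$ yields $\langle\chi/z\rangle\ge(c/\alpha-C)m$. By (10) and (24), there is an absolute $b_0<1$ such that
$$
\Lambda_1\ge m-C\varepsilon\qquad\text{for }b>b_0. \tag{25}
$$
From now on, constants may depend on $a$ and $b$.

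**3. The density in the outgoing cone.** By (1), the function $\hat\rho=r^{1/b}\rho$ solves $\mathcal P\hat\rho=0$ for $r>1$, where
$$
\mathcal P=\tfrac12\Delta-(V+b^{-1}\nabla\log r)\cdot\nabla+O(r^{-2}+\varepsilon)
$$
and the last term is a multiplication operator. Put
$$
\zeta=\tfrac12-\cos\theta+A\varepsilon r,\qquad \mathcal D=\{r>r_0,\ \zeta<\tfrac14\},
$$
with a new large constant $A$, and then $r_0\ge16$ large. On $\mathcal D$ we have $\cos\theta>\frac14$, $A\varepsilon r<1$ and $V\cdot\nabla r>0$. Moreover,
$$
V\cdot\nabla\zeta\ge(1-b)\sin^2\theta/r+Ab\varepsilon/8. \tag{26}
$$

Let $g_-=r^{-1/2}-\zeta$. Both $\mathcal Pg_-$ and $\mathcal P(g_--1)$ are at least
$$
\tfrac b8r^{-3/2}+\tfrac{Ab}8\varepsilon-C(r^{-2}+\varepsilon)\ge cr^{-3/2},
$$
where $C$ does not depend on $A$.

Next let $\Phi=r^{1/4}\zeta$. Then $\mathcal Pe^\Phi=e^\Phi\,(-V\cdot\nabla\Phi+O(1/r))$. If $\zeta\ge-\frac18$, then either $\cos\theta\le\frac34$ or $A\varepsilon r\ge\frac18$, so (26) gives $V\cdot\nabla\zeta\ge c/r$. For a small $c_1>0$ there are therefore two cases.

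* Where $\zeta\ge-c_1$, we have $V\cdot\nabla\Phi\ge cr^{-3/4}$, and so $\mathcal Pe^\Phi\le0$.
* Where $\zeta<-c_1$, we have $|\mathcal Pe^\Phi|\le C\exp(-c_1r^{1/4})$.

It follows that $g_+=1-g_-+e^\Phi\ge\frac14$ satisfies $\mathcal Pg_+\le0$ on $\mathcal D$.

We now compare on the boundary. On $r=r_0$ we have $\hat\rho\asymp m$. On $\zeta=\frac14$ we have $g_-\le0$, while (24) and Harnack's inequality give
$$
\hat\rho\le C(m+\varepsilon)r^5\le C(m+\varepsilon)g_+ .
$$
The ratios $g_\pm/\hat\rho$ satisfy elliptic inequalities with no zero-order term on the bounded set $\mathcal D$. The maximum principle, with Harnack's inequality for $r\le r_0$, gives
$$
cm\,s^{-1/b}\le\rho\le C(m+\varepsilon)s^{-1/b}\quad\text{on }\ \mathcal C=\{\cos\theta\ge\tfrac34,\ 8A\varepsilon r\le1\}. \tag{27}
$$
Since $\mu(\mathcal C)\le1$ and $2-1/b=1-\alpha$, we obtain $m\le C\varepsilon^{1-\alpha}$.

**4. The upper bound.** By (1),
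$$
V_0\cdot\nabla\big(r^\gamma e^{K\cos\theta}\big)=r^{\gamma-1}e^{K\cos\theta}\big[\gamma b\cos\theta-K(1-b)\sin^2\theta\big]. \tag{28}
$$
For $\gamma\in\{\alpha/2,1\}$ and large $K$, the bracket is at most $-c$ when $\cos\theta\le\frac34$. Test with a smooth function equal to $r^\gamma e^{K\cos\theta}$ for $r\ge1$. This gives
$$
\langle s^{\gamma-1}\rangle\le C\langle s^{\gamma-1}\mathbf 1_{\cos\theta\ge3/4}\rangle+Cm+C\varepsilon\langle s^\gamma\rangle. \tag{29}
$$
Take $\gamma=\alpha/2$. By (27), the set $\mathcal C$ contributes at most $C(m+\varepsilon)$ to the right side. The rest of the cone and the last term contribute $O(\varepsilon^{1-\gamma})$. Hence $\langle1/r\rangle\le C\varepsilon^{1-\alpha}$, and (7) gives $\lambda_1\le C\varepsilon^{-\alpha}$.

**5. The lower bound.** By (25), it suffices to show that $M=(m+\varepsilon)\varepsilon^{\alpha-1}$ stays away from zero. Suppose instead that $M\to0$ along a sequence $\sigma\to0$.

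Return to the original variables of (4), keeping the names $L$, $V$ and $\mu$. Now $\langle r^2\rangle\le C$, and the density is at most $CMr^{-1/b}$ on the fixed truncated cone $\mathcal C$. Inequality (29) with $\gamma=1$ gives
$$
1\le CM+C\langle r\rangle .
$$
We reach a contradiction by proving that $\mu(r\ge\delta)\to0$ for every $\delta>0$, which forces $\langle r\rangle\to0$.

Choose $R$ so that $V\cdot\nabla r\le-1$ for $r\ge R-1$. Test with a nondecreasing function of $r$ that is zero below $R-1$ and has slope $1$ above $R$. This gives $\mu(r\ge R)\le C\sigma^2$.

Next put
$$
\Psi=\big(1-\phi(re^{K\cos\theta}/\delta_1)\big)\,\phi(r/R).
$$
For small $\delta_1$ we have $\Psi=1$ on $\{\delta\le r\le R\}$. By (28), $V\cdot\nabla\Psi\le0$ outside $\mathcal C\cup\{r\ge R\}$.

The function $Y=xr^{-1/b}$ satisfies $V\cdot\nabla Y=\beta Y$. On the support of $\Psi$ it also satisfies $|\nabla Y|\asymp1$ and $\Delta Y=O(|Y|)$. Put
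$$
H=C_1-\tfrac12\log(Y^2+B\sigma^2),\qquad p=\frac{Y^2}{Y^2+B\sigma^2},
$$
with $C_1$ chosen so that $H\ge0$ on that support. For a large constant $B$ and small $\sigma$,
$$
-LH=p\beta+\frac{|\nabla Y|^2}{2B}(1-p)(1-2p)+O(\sigma^2)\ge c .
$$
To see the last inequality, treat $p\le\frac14$ and $p\ge\frac14$ separately.

We also have $|\nabla H|\le C/\sigma$, $H\le C\log(1/\sigma)$ and $H\le C(1+|\log|x||)$. Testing with $\Psi H$ gives
$$
c\langle\Psi\rangle\le\langle H\,(V\cdot\nabla\Psi)_+\rangle+C\sigma\le CM+C\sigma .
$$
So $\mu(r\ge\delta)\to0$, which is the required contradiction. Thus $\lambda_1\ge c\varepsilon^{-\alpha}=c\sigma^{-2\alpha}$, and Theorem 2 is proved. ∎

## Discussion

Theorem 1 covers the whole square $0<a,b<1$ in which irregular motion was reported [2,3]. This includes the values $a=0.6$, $b=0.7$ of [1].

It also applies to the three-dimensional neutron star model, because axial noise preserves its rotational symmetry. An azimuthal displacement has length proportional to $x_t$, and $t^{-1}\log x_t\to0$. The three exponents are therefore $\lambda_1$, $0$ and $-b-\lambda_1$.

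The closest earlier work concerns the noiseless equations. Alvarez-Ramírez, Delgado-Fernández and Espinosa-Paredes [4] identified the sectors of loops. Seiler and Seiß [5] proved the absence of chaos, and a recent reassessment [6] treats the observed irregularity as spurious. Our theorems are consistent with their results at $\sigma=0$. They show that, in the regimes above, the conclusion is reversed for every sufficiently small $\sigma>0$. We know of no earlier proof of the sign or order of the exponent in the noisy model.

Related questions have been studied for other singular or looping flows. Drivas and Mailybaev [12] examine which continuation is selected after a non-Lipschitz point. Herzog and Mattingly [13] study noise-driven loops and their power-law statistics in polynomial planar flows.

Instability from the combination of shear and noise is a known mechanism [14,15]. It has been proved for smooth planar systems with additive noise [16,17], where the exponent stays bounded as the noise vanishes. The divergence found here gives a quantitative form to Dixon's distinction between non-deterministic and ordinary chaos.

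Our method starts from the identity of [9], which is an infinitesimal version of Baxendale's relative entropy formula [18]. The corrector $h$ is an instance of the usual perturbed test function method. The new ingredients are the estimate (10), which holds uniformly over an unbounded range of scales, and the occupation estimates that make it sharp.

Two questions remain open. We have not computed $b_0$, so the sign of $\lambda_1$ for *isotropic* noise at $b=0.7$ is not decided here. We have also not shown that $\lambda_1$, divided by its order of growth, converges to a constant.
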